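\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{cor*}{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sing}{\mathrm{Sing}}

\begin{document}

\title[Equilibrium states and logarithmic distortion]{Equilibrium states, logarithmic distortion, and nonpositively curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Bowen's theorem on the uniqueness of equilibrium states to the geodesic flow of every compact, geodesically complete, locally $\mathrm{CAT}(0)$ space of rank 1. No pressure gap is assumed. Uniqueness and full support hold for all almost additive potentials whose distortion up to time $T$ is a small multiple of $\log T$, and this order of growth is sharp. As applications, we characterize rank 1 manifolds by the uniqueness of equilibrium states, and we prove a large deviation principle for every quasimorphism of the fundamental group.
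\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the uniqueness of equilibrium states for geodesic flows on nonpositively curved metric spaces. In negative curvature, the theorem of Bowen \cite{Bow74} and Franco \cite{Fra77} gives a unique equilibrium state for each potential with the \emph{Bowen property}, which says that integrals along nearby orbit segments differ by a bounded amount. Their proofs use expansivity and specification. Both can fail once the space contains flat strips.

For rank 1 locally $\mathrm{CAT}(0)$ spaces, Ricks \cite{Ric21} proved uniqueness for the zero potential. For other potentials, the results known to us treat smooth manifolds, flat surfaces, or $\mathrm{CAT}(-1)$ spaces, and in the first two cases they depend on a pressure gap (see the historical remarks below). We show that Bowen's conclusion holds on all of these spaces, and on every other space in Ricks' class, with no hypothesis on the potential beyond Bowen's own.

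\subsection*{Setting}

Let $M$ be a compact geodesic metric space with universal cover $X$ and fundamental group $\Gamma$. Our standing hypotheses are the following.
\begin{enumerate}
\item[(C1)] $M$ is locally $\mathrm{CAT}(0)$.
\item[(C2)] Every geodesic segment of $X$ extends to a \emph{line}, that is, an isometric embedding $\R\to X$.
\item[(C3)] $\Gamma$ is not cyclic and contains a \emph{rank 1 isometry}, that is, an element with an axis that bounds no flat half-plane.
\end{enumerate}
Let $GX$ be the space of lines and $GM=\Gamma\backslash GX$. The geodesic flow is given by $(f_tc)(s)=c(s+t)$. We use the same letter for a line and for its image in $GM$. A line $c$ has \emph{zero width} if the only lines $c'$ with $\sup_t d(c(t),c'(t))<\infty$ are the shifts $f_sc$.

A \emph{potential} is a Borel function $\Phi\colon GM\times[0,\infty)\to\R$ for which there is $A\ge 0$ with
\begin{equation}\label{eq:additive}
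\sup_{t\le 1}|\Phi(c,t)|\le A,\qquad |\Phi(c,s+t)-\Phi(c,s)-\Phi(f_sc,t)|\le A
\end{equation}
for all $c,s,t$. The basic example is $\Phi(c,t)=\int_0^t\varphi(f_sc)\,ds$ for a continuous function $\varphi$ on $GM$; we then identify $\Phi$ with $\varphi$. The \emph{distortion} of $\Phi$ is the nondecreasing function
\[
V(T)=V_\Phi(T):=\sup\big\{|\Phi(c,t)-\Phi(c',t)|:\ t\le T,\ \ d(c(s),c'(s))\le 1\text{ for }0\le s\le t\big\},
\]
where $c,c'$ range over $GX$. We say that $\Phi$ has the \emph{Bowen property} if $V$ is bounded.

For a flow-invariant Borel probability measure $\mu$ on $GM$, let $h_\mu$ be the entropy of $f_1$ and let $\Phi_*(\mu)=\lim_{t\to\infty}\frac1t\int\Phi(c,t)\,d\mu(c)$. The \emph{pressure} is
\[
P(\Phi):=\sup_\mu\big(h_\mu+\Phi_*(\mu)\big),
\]
and the maximizing measures are the \emph{equilibrium states}. If $Y\subset GM$ is closed and invariant, $P(Y,\Phi)$ denotes the same supremum over measures carried by $Y$.

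\subsection*{General results for equilibrium states}

\begin{thmx}[Uniqueness]\label{thm:A}
Let $M$ satisfy \textup{(C1)--(C3)}. There is $\theta=\theta(M)>0$ such that every potential with
\begin{equation}\label{eq:main}
\liminf_{T\to\infty}\frac{V_\Phi(T)}{\log T}<\theta
\end{equation}
has exactly one equilibrium state. This measure has full support in $GM$, and almost every line has zero width.
\end{thmx}

\begin{cor*}[Bowen potentials]
If $M$ satisfies \textup{(C1)--(C3)}, every potential with the Bowen property has a unique equilibrium state.
\end{cor*}

The pressure gap is now a conclusion, and it holds for all proper subsystems.

\begin{thmx}[Pressure gaps and absence of phase transitions]\label{thm:B}
Let $M$ satisfy \textup{(C1)--(C3)} and let $\Phi$ satisfy \eqref{eq:main}.
\begin{enumerate}
\item $P(Y,\Phi)<P(\Phi)$ for every nonempty closed invariant set $Y\ne GM$.
\item If the lower limit in \eqref{eq:main} is zero, then $q\mapsto P(q\Phi)$ is $C^1$ on $\R$.
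\end{enumerate}
\end{thmx}

The logarithm cannot be replaced by a function of faster growth, even for graphs.

\begin{thmx}[Sharpness]\label{thm:C}
On the wedge of two circles there is a continuous function $\varphi$ on $GM$ with $V_\varphi(T)=O(\log T)$ that has exactly two ergodic equilibrium states. Each is carried by a closed orbit.
\end{thmx}

\subsection*{Results for manifolds and for quasimorphisms}

A closed rank 1 manifold of nonpositive curvature and dimension at least 2 satisfies (C1)--(C3) by \cite{Bal82}. Among manifolds, the corollary above has a converse.

\begin{thmx}[Characterization of rank 1]\label{thm:D}
A closed connected Riemannian manifold of nonpositive curvature and dimension at least $2$ has rank $1$ if and only if every continuous function on its unit tangent bundle with the Bowen property has a unique equilibrium state.
\end{thmx}

A \emph{quasimorphism} is a function $Q\colon\Gamma\to\R$ for which $Q(\gamma\gamma')-Q(\gamma)-Q(\gamma')$ is bounded. Fix $o\in X$ and write $|\gamma|=d(o,\gamma o)$.

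\begin{thmx}[Quasimorphisms]\label{thm:E}
Let $M$ satisfy \textup{(C1)--(C3)} and let $Q$ be a quasimorphism of $\Gamma$. The limit
\[
p(q)=\lim_{T\to\infty}\frac1T\log\sum_{|\gamma|\le T}e^{qQ(\gamma)}
\]
exists and is a $C^1$ function of $q\in\R$. If $\gamma$ is uniformly distributed in $\{|\gamma|\le T\}$, then $Q(\gamma)/T$ satisfies the large deviation principle with rate function $I(x)=\sup_q\big(qx-p(q)+p(0)\big)$.
\end{thmx}

\begin{rem}
We compare Theorem~\ref{thm:A} with \cite[Theorem A]{BCFT18}, which gives uniqueness on rank 1 manifolds for H\"older functions $\varphi$ satisfying $P(\Sing,\varphi)<P(\varphi)$. Here $\Sing$ is the set of vectors of rank at least 2.
\begin{enumerate}
\item Our proof uses no Jacobi fields and no singular set. We assume nothing about the entropy or the shape of the flat part of $M$.
\item On manifolds, neither theorem contains the other. Our potentials need not be H\"older continuous. On the other hand, a H\"older function can have linear distortion along a flat strip.
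\item Condition \eqref{eq:main} is needed only along a sequence of times.
\end{enumerate}
\end{rem}

Our value of $\theta$ comes from a compactness argument, and we do not claim that it is optimal.

\begin{question*}
What is the largest admissible $\theta$ in Theorem~\ref{thm:A} for a closed nonpositively curved surface?
\end{question*}

\subsection*{Examples}

Besides rank 1 manifolds, conditions (C1)--(C3) hold for closed flat surfaces with at least one cone point and all cone angles larger than $2\pi$. They also hold for wedges of flat tori, and for compact geodesically complete locally $\mathrm{CAT}(-1)$ spaces other than points and circles.

Every quasimorphism defines a potential with the Bowen property (Section~\ref{sec:applications}). These form an infinite-dimensional family modulo bounded functions, by Bestvina and Fujiwara \cite{BF09}.

On a Riemannian manifold, let $-\kappa(x)$ be the largest sectional curvature at $x$. If $u\in C^1(M)$ satisfies $|\nabla u|\le C\kappa$, then $\varphi(c)=u(c(0))$ has the Bowen property (Appendix~\ref{app:A}). For instance, on any smooth closed nonpositively curved surface of genus at least 2, every real multiple of the squared Gaussian curvature has a unique equilibrium state.

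\subsection*{Historical Remarks}

Knieper \cite{Kni98} proved that the geodesic flow of a closed rank 1 manifold has a unique measure of maximal entropy. Burns, Climenhaga, Fisher, and Thompson \cite{BCFT18} treated H\"older potentials with a pressure gap, using the criterion of \cite{CT16}. They verified the gap for potentials that are locally constant near $\Sing$. Chen, Kao, and Park \cite{CKP} verified it for potentials that decay quickly near a totally geodesic flat hypersurface, under curvature bounds. Lima and Poletti \cite{LP} gave a symbolic approach to uniqueness.

For singular spaces, Ricks \cite{Ric17,Ric21} constructed the Bowen--Margulis measure under (C1)--(C3) and showed that it is the only measure of maximal entropy. Nonzero potentials were studied on $\mathrm{CAT}(-1)$ spaces by Constantine, Lafont, and Thompson \cite{CLT20} and by Dilsavor and Thompson \cite{DT}. Call, Constantine, Erchenko, Sawyer, and Work \cite{CCESW23} treated flat surfaces under a pressure gap. Almost additive potentials in uniformly hyperbolic dynamics go back to Barreira \cite{Bar06} and Mummert \cite{Mum06}. Carrasco and Rodriguez Hertz \cite{CRH} developed a thermodynamic formalism for quasimorphisms in negative curvature.

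Our argument compares the cost of joining two orbit segments with the entropy gained by choosing where to join them. This is the classical energy--entropy argument of one-dimensional statistical mechanics; see Simon and Sokal \cite{SS81}. It is used to produce pressure gaps in \cite[Theorem B]{BCFT18} and \cite{CC19}, and with a bounded error at each junction in \cite{CKP}. The closest antecedent of the logarithmic threshold is Pavlov's uniqueness theorem \cite{Pav19} for expansive maps with controlled specification. Our gluing proposition is a version of Yang's extension lemma \cite{Yan19}, and the example in Theorem~\ref{thm:C} adapts Hofbauer's \cite{Hof77}. To do without expansivity, we count elements of $\Gamma$ rather than separated orbits. We also prove full support first, which forces typical lines to have zero width and makes distinct measures distinguishable at a coarse scale.

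\subsection*{Outline of the Paper}

Section~\ref{sec:prelim} collects facts about $\mathrm{CAT}(0)$ geometry and pressure. Section~\ref{sec:prep} contains the gluing construction and an upper bound for partition sums. Section~\ref{sec:estimates} gives a lower bound for partition sums over segments typical for an equilibrium state. These bounds are played against each other in Section~\ref{sec:unique} to prove Theorem~\ref{thm:A}. Theorems~\ref{thm:B}, \ref{thm:D}, and \ref{thm:E} are deduced in Section~\ref{sec:applications}. The appendices contain the Riemannian examples and the proof of Theorem~\ref{thm:C}.

\section{Preliminary}\label{sec:prelim}

\subsection{Geometry of $\mathrm{CAT}(0)$ spaces}

General references are \cite{Bal95,BH99}. The space $X$ is proper and $\mathrm{CAT}(0)$, and $\Gamma$ acts on it freely, properly, and cocompactly. For any two lines, the function $t\mapsto d(c(t),c'(t))$ is convex. We give $GX$ the metric
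\[
d_G(c,c')=\int_\R d(c(t),c'(t))\,e^{-2|t|}\,dt,
\]
which satisfies $d_G(c,c')\ge d(c(0),c'(0))$ by convexity. The quotient $GM$ is compact.

Fix a metric $\bar d$ inducing the cone topology on the compact space $\overline X=X\cup\partial X$. Let $a^-,a^+\in\partial X$ be the endpoints of an axis of a rank 1 isometry $a$. We use the following known facts.
\begin{enumerate}
\item[(G1)] There are $R_0$ and neighborhoods $U^\pm$ of $a^\pm$ in $\overline X$ such that every geodesic segment from $U^-$ to $U^+$ passes within $R_0$ of $o$ \cite[Lemma III.3.1]{Bal95}.
\item[(G2)] For all neighborhoods $W^\pm$ of $a^\pm$ in $\overline X$, we have $a^{\pm n}(\overline X\setminus W^\mp)\subset W^\pm$ for large $n$ \cite[Lemma III.3.3]{Bal95}.
\item[(G3)] Under (C1)--(C3), $\Gamma$ contains three rank 1 isometries whose six endpoints are distinct, and the flow on $GM$ has a dense orbit; see \cite[Sections III.2 and III.3]{Bal95} and \cite{BB08}.
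\item[(G4)] Under (C1)--(C3), $X$ contains a line of zero width \cite{Ric17}.
\end{enumerate}

\begin{lem}\label{lem:width}
Lines of zero width are dense in $GM$. They have full measure for every ergodic measure of full support.
\end{lem}

\begin{proof}
By (G3), and since almost every orbit of such a measure is dense, it suffices to show that a line $c$ with dense orbit has zero width. If it does not, the flat strip theorem gives a line $c'$ and $b>0$ with $d(c'(t),c(t))=d(c'(t),c(\R))=b$ for all $t$. The existence of such a line $c'$ is a closed, flow-invariant condition on $c\in GM$, because $X$ is proper. It therefore holds for every line, contrary to (G4).
\end{proof}

A \emph{segment} is a pair $(c,t)\in GM\times[0,\infty)$. Two segments $(c,t)$ and $(c',t')$ are \emph{$r$-close} if they have lifts with $d(c(0),c'(0))\le r$ and $d(c(t),c'(t'))\le r$. In that case $|t-t'|\le 2r$, and convexity gives
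\begin{equation}\label{eq:close}
d(c(s),c'(s))\le 3r\quad\text{and}\quad d(c(t-s),c'(t'-s))\le 3r\qquad\text{for }0\le s\le\max(t,t').
\end{equation}

\begin{lem}\label{lem:scale}
If $(c,t)$ and $(c',t')$ are $r$-close, where $r>0$, then
\[
|\Phi(c,t)-\Phi(c',t')|\le\lceil 4r\rceil\big(V(\max(t,t'))+2A\big).
\]
\end{lem}

\begin{proof}
Divide $[c(0),c'(0)]$ and $[c(t),c'(t')]$ into $\lceil 4r\rceil$ equal parts, with division points $x_j$ and $y_j$. By (C2), extend $[x_j,y_j]$ to a line $c_j$ with $c_j(0)=x_j$, taking $c$ and $c'$ for the first and last lines. Put $\ell_j=d(x_j,y_j)$. Then $\ell_j\le\max(t,t')$ by convexity, and $|\ell_j-\ell_{j+1}|\le\frac12$.

At time $\ell=\min(\ell_j,\ell_{j+1})$ the lines $c_j$ and $c_{j+1}$ are at distance at most $\frac34$. Hence they stay within distance 1 on $[0,\ell]$, and $|\Phi(c_j,\ell)-\Phi(c_{j+1},\ell)|\le V(\max(t,t'))$. Restoring the remaining piece, of length at most $\frac12$, costs at most $2A$ by \eqref{eq:additive}. Now sum over $j$.
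\end{proof}

\subsection{Thermodynamic formalism}

This subsection uses only (C1) and (C2). Choose a Borel set $\cD\ni o$ that meets every $\Gamma$-orbit exactly once and lies in a ball $B(o,D)$. Given $c\in GM$, take its lift with $c(0)\in\cD$, and define the \emph{label} $\gamma_t(c)\in\Gamma$ of the segment $(c,t)$ by $c(t)\in\gamma_t(c)\cD$. Then
\begin{equation}\label{eq:cocycle}
\gamma_{s+t}(c)=\gamma_s(c)\,\gamma_t(f_sc),\qquad \big||\gamma_t(c)|-t\big|\le 2D.
\end{equation}
In particular $\gamma_t$ takes finitely many values. Let $H_\mu(\gamma_t)$ be its Shannon entropy with respect to $\mu$. Fix $\delta_0>0$ such that $d(x,\gamma x)>2\delta_0$ for all $x\in X$ and $\gamma\ne1$.

\begin{lem}\label{lem:entropy}
For every invariant measure $\mu$ and every integer $m\ge1$, we have $H_\mu(\gamma_m)\ge m\,h_\mu$. The function $\mu\mapsto h_\mu$ is bounded and upper semicontinuous.
\end{lem}

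\begin{proof}
Given $\delta>0$, choose $\ell,\delta'>0$ so that two lines staying within $\delta'$ on $[-\ell,\ell]$ satisfy $d_G<\delta$. If $\gamma_n(c)=\gamma$, then $c(-\ell)\in B(o,D+\ell)$ and $c(n+\ell)\in B(\gamma o,D+\ell)$. Cover both balls by sets of diameter less than $\delta'$. By convexity, each level set of $\gamma_n$ is covered by $C(\delta)$ Bowen balls of length $n$ and radius $\delta$, where $C(\delta)$ does not depend on $n$.

Let $\nu$ be ergodic for $f_1$, let $H=H_\nu(\gamma_m)$, and let $\varepsilon>0$. By \eqref{eq:cocycle}, $H_\nu(\gamma_{km})\le kH$. By Markov's inequality, the level sets of $\gamma_{km}$ of measure at least $e^{-k(H+\varepsilon)}$ have total measure at least $\varepsilon/(H+\varepsilon)$. So a set of measure bounded away from zero is covered by $C(\delta)e^{k(H+\varepsilon)}$ Bowen balls of length $km$. Katok's formula \cite[Theorem 1.1]{Kat80} computes $h_\nu$ as the limit, as $\delta\to0$, of the growth rate of such covering numbers. Thus $mh_\nu\le H+\varepsilon$. The inequality for $\mu$ follows from its ergodic decomposition under $f_1$ and the concavity of Shannon entropy. Taking $m=1$ shows that $h_\mu$ is bounded.

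If two orbits of $f_1$ stay sufficiently close for all times, then the corresponding flow orbits stay $\delta_0$-close, so they lift to parallel lines. The flow preserves $d_G$ on a family of parallel lines. Hence $f_1$ is entropy-expansive in the sense of \cite{Bow72}, as observed in \cite{Ric21}. This implies upper semicontinuity of entropy \cite{Mis76}.
\end{proof}

For each $w\in\Gamma$, fix a line $\sigma_w$ with $\sigma_w(0)=o$ and $\sigma_w(|w|)=wo$.

\begin{lem}\label{lem:pressure}
Let $\Phi$ be a potential with $\liminf_{T\to\infty}V(T)/T=0$, and write $P=P(\Phi)$.
\begin{enumerate}
\item $\big|\int\Phi(c,t)\,d\mu-t\,\Phi_*(\mu)\big|\le A$ for all $t$ and $\mu$, and $\Phi_*$ is affine and continuous.
\item Equilibrium states exist, and almost every ergodic component of an equilibrium state is an equilibrium state.
\item $\displaystyle\limsup_{t\to\infty}\frac1t\log\sum_{|w|\le t}e^{\Phi(\sigma_w,|w|)-P|w|}\le0$.
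\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:additive}, $|\Phi(c,t)|\le2A(t+1)$, and the function $t\mapsto\int\Phi(c,t)\,d\mu$ is additive up to $A$. This gives the existence of $\Phi_*(\mu)$ and the inequality in (1).

Fix $T\ge1$. Cover $GM$ by finitely many open sets, in each of which any two points have lifts staying within distance 1 on $[0,T]$. A partition of unity gives a continuous function $\varphi_T$ with $|T\varphi_T-\Phi(\cdot,T)|\le V(T)$. For $j=\lfloor t/T\rfloor$ and $s\in[0,T]$, we have
\[
\Big|\Phi(c,t)-\sum_{i=0}^{j-1}\Phi(f_{s+iT}c,T)\Big|\le Aj+C_T,
\]
with $C_T$ independent of $c,s,t$. Averaging over $s$ and enlarging $C_T$, we obtain
\begin{equation}\label{eq:approx}
\Big|\Phi(c,t)-\int_0^t\varphi_T(f_sc)\,ds\Big|\le\varepsilon_T\,t+C_T,\qquad\varepsilon_T=\frac{A+V(T)}{T}.
\end{equation}
By hypothesis $\varepsilon_T$ can be made arbitrarily small. So $\Phi_*$ is a uniform limit of the functionals $\mu\mapsto\int\varphi_T\,d\mu$, which proves (1). Statement (2) follows from (1), Lemma~\ref{lem:entropy}, and the ergodic decomposition of entropy.

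For (3), consider the elements $w$ with $n\le|w|<n+1$. If the images of $\sigma_w$ and $\sigma_{w'}$ in $GM$ stay $\delta_0$-close during $[0,n]$, then $d(\sigma_w(n),\sigma_{w'}(n))\le\delta_0$, since both lines start at $o$. Thus $d(wo,w'o)\le\delta_0+2$, which leaves boundedly many $w'$ for each $w$. These lines can therefore be split into a bounded number of $(n,\delta_0)$-separated sets. By the variational principle for $\varphi_T$ \cite[Theorem 9.10]{Wal82} and \eqref{eq:approx}, the sum of $e^{\Phi(\sigma_w,|w|)}$ over them has exponential growth rate at most $P+2\varepsilon_T$. This proves (3).
\end{proof}

\section{Preparation and outline for the uniqueness theorem}\label{sec:prep}

\subsection{Gluing}

Long segments can be joined at a cost that depends only on $M$. The segments may lie in flats; the connecting pieces supply the hyperbolicity.

\begin{prop}\label{prop:glue}
There are a set $S\subset\Gamma$ with three elements, a map $s\colon\Gamma\times\Gamma\to S$, and constants $R,L>0$ with the following property. Let $g_1,\dots,g_k\in\Gamma$ satisfy $|g_i|\ge L$. Put $s_i=s(g_i,g_{i+1})$ and
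\[
w_0=1,\qquad w_i=g_1s_1\cdots g_is_i\quad(0<i<k),\qquad w=w_{k-1}g_k.
\]
Then there are times $0=t_0<t_1<\dots<t_k=|w|$ such that, for $1\le i\le k$,
\[
d(\sigma_w(t_{i-1}),w_{i-1}o)\le R\quad\text{and}\quad d(\sigma_w(t_i),w_{i-1}g_io)\le R.
\]
\end{prop}

\begin{proof}
Take $a_1,a_2,a_3$ from (G3). Choose $\varepsilon>0$ so that the open $\bar d$-balls of radius $2\varepsilon$ about the six points $a_j^\pm$ are disjoint. By (G1) and (G2), there are $n$ and $R_0$ such that $[a_j^{-n}z,a_j^ny]$ passes within $R_0$ of $o$ whenever $z,y\in X$ satisfy
\begin{equation}\label{eq:general}
\bar d(z,a_j^+)\ge\varepsilon\quad\text{and}\quad\bar d(y,a_j^-)\ge\varepsilon.
\end{equation}
Let $S=\{a_1^{2n},a_2^{2n},a_3^{2n}\}$ and $R=R_0+\max_j|a_j^n|$. Translating by $a_j^n$, we see that under \eqref{eq:general} some point of $[z,a_j^{2n}y]$ is within $R$ of both $o$ and $a_j^{2n}o$.

By the definition of the cone topology and the compactness of $\overline X$, there is $L>4R$ such that
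\begin{equation}\label{eq:cone}
d(o,x)\ge L\ \text{ and }\ d(x,[o,y])\le R\quad\Longrightarrow\quad\bar d(x,y)<\varepsilon.
\end{equation}
For $g,g'\in\Gamma$, choose $j$ with $\bar d(g^{-1}o,a_j^+)\ge2\varepsilon$ and $\bar d(g'o,a_j^-)\ge2\varepsilon$. Each condition excludes at most one index, so this is possible. Set $s(g,g')=a_j^{2n}$.

Write $p_i=w_{i-1}g_io$. We claim that for $0<i<k$ some point of $[o,wo]$ is within $R$ of both $p_i$ and $w_io$. We use induction on $k$; for $k=1$ there is nothing to prove. Fix $i$ and put
\[
z=(w_{i-1}g_i)^{-1}o,\qquad y=w_i^{-1}wo.
\]
The claim for $g_1,\dots,g_i$ shows that $[o,z]$ passes within $R$ of $g_i^{-1}o$; if $i=1$ this is trivial. Likewise, the claim for $g_{i+1},\dots,g_k$ shows that $[o,y]$ passes within $R$ of $g_{i+1}o$. By \eqref{eq:cone}, the points $z,y$ satisfy \eqref{eq:general} for the index that defines $s_i$. So some point of $[z,s_iy]$ is within $R$ of $o$ and of $s_io$. Translating by $w_{i-1}g_i$ proves the claim.

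Let $\sigma_w(t_i)$ be the point just found. It remains to check the order of the times. The claim for $g_1,\dots,g_{i+1}$ gives
\[
d(o,p_{i+1})\ge d(o,p_i)+|g_{i+1}|-2R.
\]
Since $|t_i-d(o,p_i)|\le R$, we get $t_{i+1}-t_i\ge L-4R>0$. Also $t_1\ge L-R>0$.
\end{proof}

From now on we fix the constants
\begin{equation}\label{eq:constants}
\rho=R+D,\qquad N=\lceil4\rho\rceil,\qquad\theta=\frac1{3N}.
\end{equation}
They do not depend on the potential. Until the end of Section~\ref{sec:unique}, $\Phi$ satisfies \eqref{eq:main} and $P=P(\Phi)$. In particular Lemma~\ref{lem:pressure} applies.

\subsection{Key inequality and the outline of Theorem~\ref{thm:A}}

\begin{defn}
A \emph{code} is a nonempty finite set $\cA$ of segments $(c,m)$, with $m$ an integer and $m\ge L+2D$, in which distinct segments of the same length have distinct labels. Its \emph{partition sum} is
\[
Z(\cA)=\sum_{(c,m)\in\cA}e^{\Phi(c,m)-Pm}.
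\]
\end{defn}

Given two codes $\cA$ and $\cB$, a \emph{word} is a sequence of \emph{letters} $(c_1,m_1),\dots,(c_k,m_k)$ taken alternately from the two codes, starting with either one. Its \emph{product} is the element $w$ given by Proposition~\ref{prop:glue} for the labels $g_i=\gamma_{m_i}(c_i)$. With the times $t_i$ of that proposition,
\begin{equation}\label{eq:shadow}
(c_i,m_i)\ \text{ is $\rho$-close to }\ (f_{t_{i-1}}\sigma_w,\ t_i-t_{i-1})\qquad\text{for }1\le i\le k.
\end{equation}
Note that the line $\sigma_w$ depends only on the product, while the times $t_i$ depend on the word.

\begin{defn}
The pair $(\cA,\cB)$ is \emph{$B$-synchronizing} if the following holds. Whenever two words start with the same code, have the same number $k\ge2$ of letters, and have the same product, the lengths of their first letters differ by at most $B$.
\end{defn}

\begin{prop}[Key inequality]\label{prop:key}
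For each $B\ge0$ there is $K=K(M,\Phi,B)\ge1$ such that every $B$-synchronizing pair of codes, with all lengths at most $T$, satisfies
\[
Z(\cA)\,Z(\cB)\le K\,e^{2N\,V(T+2\rho)}.
\]
\end{prop}

\begin{proof}
We first show that at most $K_B^k$ words with $k$ letters, starting with a given code, have a given product $w$. Here $K_B$ depends only on $M$ and $B$. For $k=1$ the label is $w$, and \eqref{eq:cocycle} leaves at most $4D+1$ lengths.

Let $k\ge2$, and let $m^*$ be the length of the first letter of one such word. For any other, $|m_1-m^*|\le B$ and $|t_1-m_1|\le2\rho$. So $g_1o$ lies within $B+2\rho+R$ of $\sigma_w(m^*)$. The action is proper and cocompact, so the number of possible pairs $(m_1,g_1)$ is bounded in terms of $M$ and $B$. This pair determines the first letter. There are three choices for $s_1$, and the remaining letters form a word with product $(g_1s_1)^{-1}w$. The bound follows by induction.

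Next we compare weights. By \eqref{eq:additive}, \eqref{eq:shadow}, and Lemma~\ref{lem:scale}, a word with $k$ letters and product $w$ satisfies
\[
\Phi(\sigma_w,|w|)-P|w|\ \ge\ \sum_{i=1}^k\big(\Phi(c_i,m_i)-Pm_i\big)-kE,
\]
where $E=N\,V(T+2\rho)+(2N+1)A+2\rho|P|$. Moreover $|w|\le k(T+2\rho)$. Summing over the words with $2k$ letters that start with $\cA$, we get
\[
\sum_{|w|\le2k(T+2\rho)}e^{\Phi(\sigma_w,|w|)-P|w|}\ \ge\ \Big(K_B^{-2}e^{-2E}Z(\cA)Z(\cB)\Big)^k.
\]
By Lemma~\ref{lem:pressure}(3), the left side grows subexponentially in $k$. Hence $Z(\cA)Z(\cB)\le K_B^2e^{2E}$.
\end{proof}

The rest of the proof runs as follows. An equilibrium state provides, for each length $m$, a code whose partition sum is not much smaller than 1. By using all lengths between $2n$ and $3n$ we gain a factor $n$. If an equilibrium state missed an open set, or if there were two of them, these codes would give a $B$-synchronizing pair with $B$ independent of $n$. Proposition~\ref{prop:key} would then force the distortion to be at least logarithmic.

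\section{Estimates for typical segments}\label{sec:estimates}

\begin{lem}\label{lem:upper}
There is $K_0\ge1$ such that every code $\cA$ whose segments all have length $m$ satisfies $Z(\cA)\le K_0\,e^{N\,V(m+2\rho)}$.
\end{lem}

\begin{proof}
The pair $(\cA,\cA)$ is $0$-synchronizing, so Proposition~\ref{prop:key} applies.
\end{proof}

The next estimate is a form of Bowen's computation \cite{Bow74} for sets of definite measure. It matters here that Lemma~\ref{lem:entropy} holds for each $m$ with no error term.

\begin{prop}\label{prop:lower}
There is $K_1\ge1$ with the following property. Let $\mu$ be an equilibrium state, $m\ge L+2D$ an integer, and $E\subset GM$ a Borel set with $\mu(E)\ge\frac12$. Then there is a code $\cA\subset E\times\{m\}$ with
\[
Z(\cA)\ge K_1^{-1}e^{-N\,V(m+2\rho)}.
\]
\end{prop}

\begin{proof}
Partition $E$ and its complement according to the value of $\gamma_m$. In each cell $C$ of positive measure, choose a point $c_C$ at which $\Phi(\cdot,m)$ is at least its mean over $C$. The segments $(c_C,m)$ with $C\subset E$ form a code $\cA$. The other segments, if there are any, form a code $\cA'$. By Lemmas~\ref{lem:entropy} and \ref{lem:pressure}(1),
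\begin{align*}
0=m\big(h_\mu+\Phi_*(\mu)-P\big)&\le H_\mu(\gamma_m)+\int\Phi(c,m)\,d\mu+A-Pm\\
&\le A+\sum_C\mu(C)\big(\Phi(c_C,m)-Pm-\log\mu(C)\big).
\end{align*}
Let $\alpha=\mu(E)$. Apply Jensen's inequality separately to the cells inside and outside $E$. This gives
\[
0\le A+\log2+\alpha\log Z(\cA)+(1-\alpha)\log Z(\cA'),
\]
where the last term is absent if $\alpha=1$. Bound $Z(\cA')$ by Lemma~\ref{lem:upper}. Since $\alpha\ge\frac12$, we obtain
\[
\log Z(\cA)\ge-2(A+\log2)-\log K_0-N\,V(m+2\rho).\qedhere
\]
\end{proof}

For an integer $n\ge L+2D$, put $v_n=N\,V(3n+2\rho)$. Suppose that $\mu$ is an equilibrium state and that $\mu(E_m)\ge\frac12$ for $2n\le m\le3n$. The union of the codes given by Proposition~\ref{prop:lower} is a code $\cA_n$ with
\begin{equation}\label{eq:gain}
\cA_n\subset\bigcup_{m=2n}^{3n}E_m\times\{m\},\qquad Z(\cA_n)\ge K_1^{-1}\,n\,e^{-v_n}.
\end{equation}
On the other hand, \eqref{eq:main} and \eqref{eq:constants} imply
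\begin{equation}\label{eq:unbounded}
\limsup_{n\to\infty}\ n\,e^{-3v_n}=\infty.
\end{equation}
Indeed, there are $\beta<1$ and arbitrarily large $T$ with $3N\,V(T)\le\beta\log T$. For $n=\lfloor(T-2\rho)/3\rfloor$ we then have $e^{3v_n}\le T^\beta$, because $V$ is nondecreasing.

\section{Full support and uniqueness}\label{sec:unique}

\subsection{Full support}

\begin{prop}\label{prop:support}
Every equilibrium state of $\Phi$ has full support.
\end{prop}

\begin{proof}
Suppose that an equilibrium state $\mu$ has support $Y\ne GM$. Let $\widetilde Y\subset GX$ be the preimage of $Y$. By Lemma~\ref{lem:width} there is a line $c_0\notin\widetilde Y$ of zero width. We claim that, for some integer $\ell\ge L+2D$,
\begin{equation}\label{eq:marker}
\text{no line $c\in\widetilde Y$ satisfies }d(c(t),c_0(t))\le6\rho\text{ for all }|t|\le\ell.
\end{equation}
Otherwise a limit of such lines, as $\ell\to\infty$, would stay at bounded distance from $c_0$. It would be a shift of $c_0$ lying in the closed invariant set $\widetilde Y$, which is impossible.

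Let $\cB$ be the code consisting of the single segment $(f_{-\ell}c_0,2\ell)$. For $n\ge\ell$, let $\cA_n$ be given by \eqref{eq:gain} with $E_m=Y$. We show that $(\cA_n,\cB)$ is $(2\ell+2\rho)$-synchronizing.

Words that start with $\cB$ have the same first letter. So consider two words that start with $\cA_n$, have at least two letters, and have the same product $w$. Let $m_1\le m_1'$ be the lengths of their first letters, and suppose $m_1'>m_1+2\ell+2\rho$. Let $t_1$ be the first junction time of the first word. Then $t_1\le m_1+2\rho$, so $[t_1,t_1+2\ell]\subset[0,m_1']$.

Apply \eqref{eq:shadow} and \eqref{eq:close} to the second letter of the first word. They give $\gamma\in\Gamma$ with
\[
d\big(\sigma_w(t_1+\ell+t),\gamma c_0(t)\big)\le3\rho\qquad\text{for }|t|\le\ell.
\]
Applied to the first letter of the second word, they give $c\in\widetilde Y$ with $d(\sigma_w(t),c(t))\le3\rho$ on $[0,m_1']$. The line $\gamma^{-1}f_{t_1+\ell}c$ contradicts \eqref{eq:marker}. So the pair is synchronizing, as claimed.

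Proposition~\ref{prop:key} and \eqref{eq:gain} now give
\[
K_1^{-1}\,n\,e^{-v_n}Z(\cB)\le K\,e^{2v_n}.
\]
Neither $K$ nor $Z(\cB)>0$ depends on $n$. This contradicts \eqref{eq:unbounded}.
\end{proof}

\subsection{Stability of Birkhoff averages}

Gluing follows each letter only up to the fixed distance $3\rho$. For lines of zero width, this is enough to control ergodic averages.

\begin{lem}\label{lem:stable}
Let $\mu$ be an ergodic measure for which almost every line has zero width. Let $\psi\in C(GM)$ and $r>0$. Then for $\mu$-almost every $c$,
\[
\lim_{T\to\infty}\ \sup_{c'}\Big|\frac1T\int_0^T\psi(f_tc')\,dt-\int\psi\,d\mu\Big|=0,
\]
where the supremum is over the lines $c'$ with $d(c(t),c'(t))\le r$ on $[0,T]$. The same holds with $[-T,0]$ in place of $[0,T]$.
\end{lem}

\begin{proof}
Fix $\varepsilon>0$. Choose $\tau>2r\|\psi\|_\infty/\varepsilon$ and put $\bar\psi=\frac1\tau\int_0^\tau\psi\circ f_t\,dt$. The integrals of $\psi$ and $\bar\psi$ along any segment differ by at most $2\tau\|\psi\|_\infty$. Moreover $|\bar\psi\circ f_s-\bar\psi|\le\varepsilon$ for $|s|\le r$. Define
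\[
\omega_\ell(c)=\sup\big\{|\bar\psi(c')-\bar\psi(c)|:\ d(c(t),c'(t))\le r\text{ for }|t|\le\ell\big\}.
\]
These functions are bounded, upper semicontinuous, and nonincreasing in $\ell$. If $c$ has zero width, then any limit of admissible lines $c'$, as $\ell\to\infty$, is $f_sc$ for some $|s|\le r$. Hence $\lim_\ell\omega_\ell(c)\le\varepsilon$, and we may fix $\ell$ with $\int\omega_\ell\,d\mu\le2\varepsilon$.

If $c'$ stays within $r$ of $c$ on $[0,T]$, then
\[
\Big|\int_0^T\big(\psi(f_tc')-\psi(f_tc)\big)\,dt\Big|\le\int_0^T\omega_\ell(f_tc)\,dt+4(\ell+\tau)\|\psi\|_\infty.
\]
By Birkhoff's theorem for $\psi$ and $\omega_\ell$, the upper limit of the quantity in the statement is at most $2\varepsilon$ almost everywhere. Let $\varepsilon\to0$ along a sequence. The argument for $[-T,0]$ is identical.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}

By Lemma~\ref{lem:pressure}(2), ergodic equilibrium states exist. By Proposition~\ref{prop:support} and Lemma~\ref{lem:width}, each of them has full support and gives full measure to the lines of zero width. It remains to show that there is only one.

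Suppose that $\mu_+\ne\mu_-$ are ergodic equilibrium states. Choose $\psi\in C(GM)$ with $\int\psi\,d\mu_\pm=\pm1$. Let $G_\pm(\ell)$ be the set of $c\in GM$ with the following property: if $T\ge\ell$, if $I$ is $[0,T]$ or $[-T,0]$, and if a line $c'$ stays within $3\rho$ of a lift of $c$ on $I$, then
\[
\pm\int_I\psi(f_tc')\,dt>0.
\]
The complement of $G_\pm(\ell)$ is the projection of a $\sigma$-compact set, so $G_\pm(\ell)$ is Borel. By Lemma~\ref{lem:stable}, we can fix $\ell>0$ such that $G_\pm=G_\pm(\ell)$ satisfies $\mu_\pm(G_\pm)\ge\frac34$. Then the sets
\[
E_m^\pm=G_\pm\cap f_{-m}G_\pm
\]
have $\mu_\pm$-measure at least $\frac12$. For $n\ge\max(4\rho,L+2D)$, let $\cA_n^\pm$ be the corresponding codes from \eqref{eq:gain}.

We claim that $(\cA_n^+,\cA_n^-)$ is $(\ell+4\rho)$-synchronizing. Consider two words with at least two letters and the same product $w$. By symmetry, assume that both start with $\cA_n^+$. Denote their letters by $(c_i,m_i)$ and $(c_i',m_i')$, and their first junction times by $t_1\le t_1'$. Put $\Delta=t_1'-t_1$. By \eqref{eq:shadow}, $t_1$ and $t_1'$ are within $2\rho$ of $m_1$ and $m_1'$. Therefore
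\[
\Delta\le n+4\rho\le2n,
\]
so $\Delta$ does not exceed the length of any letter.

Suppose $\Delta\ge\ell$, and look at $\sigma_w$ on the interval $[t_1,t_1']$. By \eqref{eq:shadow} and \eqref{eq:close} for the first word, it stays within $3\rho$ of the initial part of the letter $(c_2,m_2)$. Since $c_2\in G_-$,
\[
\int_{t_1}^{t_1'}\psi(f_t\sigma_w)\,dt<0.
\]
For the second word, the same piece of $\sigma_w$ stays within $3\rho$ of the final part of the letter $(c_1',m_1')$. Since $f_{m_1'}c_1'\in G_+$, the same integral is positive. This is a contradiction. Hence $\Delta<\ell$ and $|m_1-m_1'|\le\ell+4\rho$, which proves the claim.

Proposition~\ref{prop:key} and \eqref{eq:gain} give
\[
K_1^{-2}\,n^2e^{-2v_n}\le K\,e^{2v_n},
\]
with $K$ independent of $n$. So $ne^{-2v_n}$ is bounded, contrary to \eqref{eq:unbounded}. The theorem is proved.\qed

\section{Applications}\label{sec:applications}

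We will use the following consequence of Lemmas~\ref{lem:entropy} and \ref{lem:pressure}. Suppose that $\Phi_s$ is an affine one-parameter family of potentials satisfying the hypothesis of Lemma~\ref{lem:pressure}, and that each $\Phi_s$ has a unique equilibrium state $\mu_s$. Then $s\mapsto\mu_s$ is weak$^*$ continuous. Indeed, the pressure is continuous in $s$ and entropy is upper semicontinuous, so every limit of $\mu_{s'}$ as $s'\to s$ is an equilibrium state of $\Phi_s$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By upper semicontinuity, $P(Y,\Phi)$ is attained by a measure carried by $Y$. This measure does not have full support, so it is not an equilibrium state. This proves (1).

In case (2), Theorem~\ref{thm:A} applies to every $q\Phi$. Let $\mu_q$ be its equilibrium state. For $q<q'$, the definition of pressure gives
\[
\Phi_*(\mu_q)\le\frac{P(q'\Phi)-P(q\Phi)}{q'-q}\le\Phi_*(\mu_{q'}).
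\]
The function $q\mapsto\Phi_*(\mu_q)$ is continuous, so it is the derivative of $q\mapsto P(q\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
In rank 1, uniqueness follows from Theorem~\ref{thm:A}. Suppose the rank is at least 2. If $M$ is flat, then all invariant measures have zero entropy, so the zero potential has many equilibrium states. Otherwise, by rank rigidity \cite{Bal85,BS87}, one of two cases occurs. In each we define a function $F$ on $GM$.
\begin{itemize}
\item The de Rham decomposition of $X$ has at least two factors, the Euclidean factor being counted as one. Let $F(c)$ be the largest of the speeds of the projections of $c$ to the factors.
\item $X$ is an irreducible symmetric space of rank at least 2. Let $F(c)$ be the inner product of the Weyl chamber representative of $\dot c(0)$ with the unit vector in the direction of the half-sum of the positive roots.
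\end{itemize}
In both cases $F$ is continuous, nonconstant, and invariant under the flow and under all isometries. Moreover, $tF(c)$ is a function of $(c(0),c(t))$ that is 1-Lipschitz in each variable. In the first case it is the largest of the distances in the factors. In the second it is a component of the vector-valued distance. Consequently $u\circ F$ has the Bowen property for every Lipschitz function $u$ on the range of $F$.

After an affine change we may assume that this range is $[-1,1]$. Fix $\lambda>\sup_\mu h_\mu$ and put
\[
\varphi_s=\lambda(F^2+sF),\qquad -1\le s\le1.
\]
Both compact invariant sets $\{F=\pm1\}$ carry invariant measures, so $P(\varphi_s)\ge\lambda$. Suppose that each $\varphi_s$ has a unique equilibrium state $\mu_s$. Then $\mu_s$ is ergodic, so $F$ equals a constant $x(s)$ almost everywhere, and $x(s)=\int F\,d\mu_s$ is continuous in $s$. Since $h_{\mu_s}<\lambda\le P(\varphi_s)$, we have
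\[
x(s)^2+s\,x(s)>0.
\]
Thus $x(s)$ never vanishes, while $x(1)>0$ and $x(-1)<0$. This contradicts continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Put $\Phi(c,t)=Q(\gamma_t(c))$. By \eqref{eq:cocycle}, $\Phi$ satisfies \eqref{eq:additive}. If $c$ and $c'$ stay within distance 1 on $[0,t]$, then $\gamma_t(c')=g\,\gamma_t(c)\,g'$ with $|g|,|g'|\le2D+1$. So $\Phi$ has the Bowen property. Since $o\in\cD$, we also have $\Phi(\sigma_w,|w|)=Q(w)$.

The closed orbits associated with an element $a\ne1$ and with $a^{-1}$ give opposite values of $\Phi_*$. Hence $P(q\Phi)\ge0$ for all $q$, and Lemma~\ref{lem:pressure}(3) gives
\[
\limsup_{T\to\infty}\frac1T\log\sum_{|\gamma|\le T}e^{qQ(\gamma)}\le P(q\Phi).
\]
Conversely, apply Proposition~\ref{prop:lower} to $q\Phi$ with $E=GM$. The labels of the resulting code are distinct, so
\[
\sum_{|\gamma|\le m+2D}e^{qQ(\gamma)}\ge C_q^{-1}e^{mP(q\Phi)}
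\]
for all large integers $m$, with $C_q$ independent of $m$. Therefore $p(q)=P(q\Phi)$, which is $C^1$ by Theorem~\ref{thm:B}. The normalized logarithmic moment generating functions of $Q(\gamma)$ converge to $p(q)-p(0)$, which is finite and differentiable on $\R$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ98} then gives the large deviation principle with the stated rate function.
\end{proof}

\appendix

\section{Potentials controlled by the curvature}\label{app:A}

Let $M$ be a closed smooth Riemannian manifold of nonpositive curvature, and let $-\kappa(x)$ be the largest sectional curvature at $x$.

\begin{lem}
If $u\in C^1(M)$ and $|\nabla u|\le C\kappa$, then $\varphi(c)=u(c(0))$ has the Bowen property.
\end{lem}

\begin{proof}
Let $c_0$ and $c_1$ stay within distance 1 on $[0,T]$. We may assume $T\ge4$. Join their initial points, and their terminal points, by geodesics parametrized by $s\in[0,1]$. Let $c_s\colon[0,T]\to X$ be the geodesic between the corresponding points. Its speed lies in $[\frac12,1]$, and the Jacobi field $J=\partial_sc_s$ satisfies $|J|\le1$ by convexity. Write
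\[
J=J^\perp+(\alpha+\beta t)\,\dot c_s.
\]
Then $|\alpha+\beta t|\le2$ on $[0,T]$, so $|\beta|T\le4$. We have
\[
\frac{d}{ds}\int_0^Tu(c_s(t))\,dt=\int_0^T(\alpha+\beta t)\,(u\circ c_s)'(t)\,dt+\int_0^T\langle\nabla u,J^\perp\rangle\,dt.
\]
Integration by parts bounds the absolute value of the first term by $8\|u\|_\infty$.

The Jacobi equation shows that $y=|J^\perp|$ satisfies $y''\ge\kappa y/4$ in the sense of distributions. As $y$ is convex and $0\le y\le1$, its one-sided derivatives on $[1,T-1]$ have absolute value at most 1. Hence $\int_1^{T-1}\kappa y\,dt\le8$, and the second term has absolute value at most $C(8+2\max\kappa)$. Neither bound depends on $T$, so integration in $s$ completes the proof.
\end{proof}

\section{A logarithmic potential with two equilibrium states}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $M$ be the wedge of two circles $a$ and $b$ of length 1, and let $x_b$ be the point of $b$ opposite to the wedge point. Define
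\[
\tau(c)=\inf\{|t|:\ c(t)=x_b\}\in[0,\infty],\qquad\varphi(c)=-\frac{3}{1+\tau(c)}.
\]
The function $\varphi$ is continuous. It vanishes exactly on the two closed orbits that run around $a$. On a time interval of length $k$ with no visit to $x_b$ in its interior, the integral of $\varphi$ lies between $-6\log(1+k/2)$ and $0$. It equals the former value if both endpoints are visits.

In the tree $X$, two lines that stay within distance 1 on $[0,T]$, with $T>4$, run in the same direction along a common subsegment of length at least $T-2$. The two integrals of $\varphi$ agree between the first and last visits of this subsegment to $x_b$. The rest of the subsegment consists of at most two intervals without interior visits. Therefore $V_\varphi(T)=O(\log T)$.

The measures on the two closed orbits have $h_\mu+\int\varphi\,d\mu=0$. Any other ergodic measure $\mu$ is the suspension of an invariant probability measure $\nu$ for the first return map to $\{c:\ c(0)=x_b\}$. The return time $k$ is a positive integer with finite mean $\bar k$.

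An excursion is specified by $k$, the direction of travel around $a$, and the direction of the next passage through $x_b$. These data give a generating partition with at most four cells for each $k$. It has finite entropy because $\bar k<\infty$. By Abramov's formula and Jensen's inequality,
\[
\bar k\Big(h_\mu+\int\varphi\,d\mu\Big)\le\log\sum_{k\ge1}4\Big(1+\frac k2\Big)^{-6}=\log\Big(256\sum_{j\ge3}j^{-6}\Big)<0,
\]
since $\sum_{j\ge3}j^{-6}\le\frac1{729}+\frac1{1215}<\frac1{256}$. So $P(\varphi)=0$, and the two closed orbits carry the only ergodic equilibrium states.
\end{proof}

\end{document}
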